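\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Analyticity and stability of bright $N$--solitons\\ for the intermediate nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The bright $N$--solitons of the focusing intermediate nonlinear Schr\"odinger equation are studied for arbitrary $N$ and arbitrary mass. An exact criterion is given for a set of wave numbers to produce only solutions without poles. An $N$--soliton is then shown to be orbitally stable in $L^2$ and $H^1$, with uniform bounds on nearby solutions, if and only if it is global and each of its groups of equal velocity meets this criterion. All $N$--solitons of mass at most $2\pi$ are stable, and so are almost all of those with distinct velocities, whatever their mass.
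\end{abstract}

\section{Introduction}

The focusing intermediate nonlinear Schr\"odinger (INLS) equation reads
\begin{gather}
iu_t=u_{xx}-u(i+T)(|u|^2)_x ,\label{inls}
\end{gather}
where $u(x,t)$ is complex valued, $\delta>0$ is fixed, and
\begin{gather}
T[h](x)=\frac1{2\delta}\,\mathrm{p.v.}\!\int_{-\infty}^\infty\coth\Big[\frac{\pi}{2\delta}(y-x)\Big]h(y)\,dy .
\end{gather}
It conserves the mass $M(u)=\int|u|^2dx$. We ask when its bright solitons exist and when they are stable.

The defocusing equation and its spectral transform are due to Pelinovsky and Grimshaw \cite{P,PG}. For (\ref{inls}), Tutiya \cite{T} obtained an $N$--soliton formula from the $2$--component KP hierarchy. The formula solves the nonlocal equation when its denominator has no zeros in a closed strip. This analyticity condition is verified in \cite{T} only for sufficiently small wave numbers. A pole ansatz for a related system is given in \cite{BF}. In the limit $\delta\to\infty$ more is known: multiphase solutions \cite{Ma}, multi-solitons and the mass threshold $2\pi$ \cite{GL}, and blow-up just above that threshold \cite{KKK}. For finite $\delta$ the Cauchy problem is locally well posed \cite{MP,CFL1,CFL2}, and global existence has been proved for small mass \cite{CFL1,CFL2,H}. We know of no stability theorem for the solitons of (\ref{inls}).

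Two results will be proved. The first settles the analyticity condition. For all wave numbers it holds for almost all phases, and it holds for all phases if the mass is at most $2\pi$. In general, zeros are excluded exactly when a certain system of linear inequalities has only the trivial solution. The second and main result decides the stability of every $N$--soliton with distinct wave numbers, with no restriction on its mass. In the stable case it also gives global existence for all nearby data.

It is useful to compare with the NLS equation, which is the limit $\delta\to0$. There all multi-solitons are regular and stable \cite{KT}. For (\ref{inls}), even a bound state of two solitons can be smooth for all time and yet have arbitrarily close neighbours that grow arbitrarily large.

We use the Lax pair of Chapouto, Forlano and Laurens \cite{CFL1}. The scheme of a spectral inequality, a compactness theorem for its near minimizers, and a gluing of distant solitons comes from Killip and Vi\c san \cite{KV}; see also \cite{BKV}. The additional difficulty here is that mass can concentrate at a point. It is handled through a matrix Riccati equation inside the strip, which survives concentration.

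The paper is arranged as follows. Section 2 rewrites the nonlocal term, and section 3 derives the Riccati equations from the linear problem. Section 4 presents the solutions, the two results and some examples. The proofs occupy sections 5 and 6 and the Appendix.

\section{Decoupling the nonlocal term}

Put $a=\pi/(2\delta)$ and let $\Sigma$ be the strip $0<\Im z<2\delta$. A star denotes Hermitian conjugation and a prime the derivative in $x$ or $z$. We write $\langle f,g\rangle=\int f\bar g$ and $\|\cdot\|$ for the $L^2$ norm. For a scalar or matrix function $\Psi$ analytic in $\Sigma$, let
\[
\Psi^+(x)=\Psi(x+i0),\qquad \Psi^-(x)=\Psi(x+2i\delta-i0),\qquad \Psi^\sharp(z)=\Psi(\bar z+2i\delta)^* .
\]
For $h\in L^1$ define
\begin{gather}
\cC h(z)=\frac1{2\delta}\int_{-\infty}^\infty\frac{h(y)\,dy}{1-e^{2a(y-z)}},\qquad z\in\Sigma .
\end{gather}
Since $2/(1-e^{2s})=1-\coth s$, this is a variant of the transform in \cite[section 2]{T}. The following facts are standard consequences of the Plemelj formulas and the theory of the Hilbert transform.

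\begin{property}\label{p1}
The function $\cC h$ is analytic, and is bounded by $C\|h\|_{L^1}$ on each closed substrip. It tends to $0$ as $\Re z\to-\infty$ and to $\frac1{2\delta}\int h$ as $\Re z\to+\infty$, and $(\cC h)^\sharp=\cC(h^*)$. For $h\in L^1\cap L^2$,
\begin{gather}
\cC^\pm h=\frac1{4\delta}\int h-\frac12(T\pm i)h,\qquad \cC^-h-\cC^+h=ih .
\end{gather}
The map $h\mapsto\cC^+h-\frac1{2\delta}\int_{-\infty}^xh$ is bounded on $L^p$ for $1<p<\infty$. If $h\in L^1\cap H^1$, then $\cC h$ is bounded and continuous on $\overline\Sigma$.
\end{property}

\begin{property}\label{p2}
Let $\Psi$ be analytic in $\Sigma$, bounded and continuous on $\overline\Sigma$, and tend to $0$ as $\Re z\to-\infty$. If $\Psi^--\Psi^+=ih$ with $h\in L^1\cap H^1$, then $\Psi=\cC h$. In particular, for $h_1,h_2\in L^1\cap H^1$,
\begin{gather}
\cC h_1\,\cC h_2=\cC\big(h_1\,\cC^-h_2+(\cC^+h_1)\,h_2\big).\label{prod}
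\end{gather}
\end{property}

Indeed, $\Psi-\cC h$ extends to a bounded periodic entire function, and so vanishes. The rule (\ref{prod}) is a form of the Cotlar-type identity used in \cite{CFL1}. Equation (\ref{inls}) now takes the form
\begin{gather}
iu_t=u''+2u\,(\cC^+|u|^2)' .\label{inls2}
\end{gather}

From the local theory \cite{MP}, \cite[Theorem 1.1 and section 5]{CFL1} we need the following. Data in $H^1$ have a unique solution in the class considered there, for a time depending only on the $H^1$ norm. The solution depends continuously on the data in $H^1$, and it stays in $H^\infty$ on the same interval if it starts there. Solutions in $H^\infty$ will be called smooth.

\section{The linear problem and Riccati equations}

Introduce the operators
\begin{gather}
A_uf=f'+u\,\cC^+(\bar uf),\qquad B_uf=-if''-2iu\,\big(\cC^+(\bar uf)\big)' .
\end{gather}
Here $A_u$ is $i$ times the Lax operator of \cite{CFL1} plus the rank one term $\frac1{4\delta}\langle\cdot,u\rangle u$. Equation (\ref{inls2}) says $u_t=B_uu$. The operator $B_u$ is skew symmetric, because $\partial_x\cC^+$ has the real symbol $\frac12\xi(1+\coth\delta\xi)$. Since $T$ is antisymmetric,
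\begin{gather}
\langle A_uf_1,f_2\rangle+\langle f_1,A_uf_2\rangle=\frac1{2\delta}\langle f_1,u\rangle\overline{\langle f_2,u\rangle}.\label{acc}
\end{gather}

Smooth solutions satisfy $A_t=[B,A]$. To see this, put $\rho=|u|^2$, $V=\cC^+\rho'$ and $G=\cC^+(\bar uf)$. Then
\begin{align*}
i[B,A]f&=u''G-u\,\cC^+(\bar u''f)+2u\,\cC^+(\rho'G),\\
iA_tf&=(u''+2uV)G-u\,\cC^+\big((\bar u''+2\bar u\bar V)f\big).
\end{align*}
These agree by (\ref{prod}), because $\bar V=\cC^-\rho'$.

\begin{property}\label{p3}
Let $u\in H^1$. In $\Re\kappa>0$ the spectrum of $A_u$ consists of isolated eigenvalues of finite multiplicity. Their Riesz projections are norm continuous in $u$ for the $L^2$ topology. Counted with algebraic multiplicity, they satisfy $4\delta\sum\Re\kappa\le M(u)$.
\end{property}

\begin{proof}
The operator $V_u=u\,\cC^+\bar u$ is bounded on $L^2$ and compact relative to $\partial_x$, which gives the first claim. As a map from $L^2\cap L^\infty$ to $L^1+L^2$, it is locally Lipschitz in $u\in L^2$ by Property \ref{p1}. The resolvent $R_0=(\kappa-\partial_x)^{-1}$ is bounded in the opposite direction. So is $R=(\kappa-A_u)^{-1}=R_0+RV_uR_0$, since $R$ maps $L^2$ to $H^1$. A Neumann series now gives the continuity.

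Finally, let $P$ be the orthogonal projection on a finite dimensional invariant subspace. Summing (\ref{acc}) over an orthonormal basis gives $4\delta\Re\tr(A_uP)=\|Pu\|^2$. This is the classical trace inequality for dissipative operators \cite{GK}.
\end{proof}

Suppose that $\bar k_1,\dots,\bar k_N$ are distinct eigenvalues of $A_u$, where $k_j=p_j+iq_j$ and $p_j>0$. Put
\[
K=\mathrm{diag}(k_j),\qquad \one=(1,\dots,1)^T,\qquad E=\one\one^T,\qquad S=\Big(\frac1{k_i+\bar k_j}\Big)_{i,j},
\]
so that $S>0$ and $KS+SK^*=E$. Let $f$ be a column of eigenfunctions, $A_uf=K^*f$. By (\ref{acc}), no eigenfunction is orthogonal to $u$, so each is unique up to a factor.

\begin{property}\label{p4}
There is exactly one normalization of $f$ for which $r=u-\one^Tf$ is orthogonal to every $f_j$. With it,
\begin{gather}
\int ff^*=2\delta S^{-1},\qquad\int\bar uf=2\delta S^{-1}\one,\qquad \|r\|^2=M(u)-4\delta\sum_jp_j .\label{norm}
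\end{gather}
If $u$ is a smooth solution and $\|r\|^2<4\delta\min p_j$ at one time, then the $\bar k_j$ are eigenvalues at all times and $f_t=Bf$. The norms $\|r\|$, $\|Ar\|$ and $\|Au\|$ are conserved.
\end{property}

\begin{proof}
Let $\mathcal G=\int ff^*$ and $c=\int\bar uf$. The projection of $u$ on the span of the $f_j$ is $b^*f$, with $b=\mathcal G^{-1}c$. By (\ref{acc}), $K^*\mathcal G+\mathcal GK=cc^*/(2\delta)$, and hence $2\delta(\mathcal G^{-1})_{ij}=b_i\bar b_j/(k_i+\bar k_j)$. Thus $b_j\neq0$, and we can rescale to $b=\one$. Then (\ref{norm}) follows from $\one^TS^{-1}\one=\tr S^{-1}(KS+SK^*)=2\sum p_j$.

The set of times at which all the $\bar k_j$ are eigenvalues is closed. At such times they are simple by Property \ref{p3}, so they continue smoothly in $t$. Differentiating $Af_j=\kappa f_j$ gives $(A-\kappa)(\partial_tf_j-Bf_j)=\dot\kappa f_j$. By simplicity, $\dot\kappa=0$, so the set is also open, and $\partial_tf_j-Bf_j$ is a multiple of $f_j$. The multiple is zero because $\langle f_j,u\rangle$ is constant by (\ref{norm}). Hence $r$, $Ar$ and $Au$ all solve $v_t=Bv$.
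\end{proof}

With this normalization, define
\begin{gather}
W=\cC(ff^*),\qquad g=\cC(\bar uf)=W\one+\cC(\bar rf).\label{Wg}
\end{gather}

\begin{theorem}\label{ric}
For $u\in H^1$ the first of the following equations holds in $\Sigma$. For a smooth solution as in Property \ref{p4} both hold.
\begin{align}
W'&=K^*W+WK-gg^\sharp,\label{ricx}\\
iW_t&=K^*W'-W'K+g'g^\sharp-g(g^\sharp)'.\label{rict}
\end{align}
\end{theorem}

\begin{proof}
Put $h=\bar uf$ and $\gamma=(g^\sharp)^-=(g^+)^*$. From $f'=K^*f-ug^+$ and $if_t=f''+2u(g^+)'$ we obtain
\begin{align*}
(ff^*)'&=K^*ff^*+ff^*K-(g^+h^*+h\gamma),\\
i(ff^*)_t&=(K^*ff^*-ff^*K)'+\big((g^+)'h^*+h'\gamma\big)-\big(g^+(h^*)'+h\gamma'\big).
\end{align*}
Apply $\cC$ and use (\ref{prod}) on each of the three pairs.
\end{proof}

\section{The $N$--solitons and their stability}

From now on we assume the following.
\begin{itemize}
\item[C1] The wave numbers $k_j=p_j+iq_j$, $j=1,\dots,N$, are distinct, and $0<p_j<a$.
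\end{itemize}
For phases $\phi\in(\CC\setminus\{0\})^N$, put $\Phi=\mathrm{diag}(\phi_j)$ and
\begin{gather}
\Gamma(z)=\Big(\frac{e^{-(k_i+\bar k_j)(z-i\delta)}}{2\sin\delta(k_i+\bar k_j)}\Big)_{i,j},\qquad
\Omega(z;\phi)=S+\Phi\Gamma(z)\Phi^*,\qquad\tau=\det\Omega,\\
Q(x;\phi)=\one^T\Omega(x;\phi)^{-1}e^{-Kx}\phi .\label{Q}
\end{gather}
The $N$--soliton is $Q(t)=Q(\cdot\,;\phi(t))$, where $\phi(t)=e^{-iK^2t}\phi$. Its $j$th soliton has velocity $2q_j$. The function $\tau$ is the denominator of Tutiya's solution, in the form given in \cite[Theorem 2]{T}, up to a nonvanishing factor, a renaming of the phases, a shift by $i\delta$ and the sign of $t$. None of the proofs in \cite{T} is used below.

We use the following terms.
\begin{itemize}
\item The phase $\phi$ is \emph{singular} if $\tau(\cdot\,;\phi)$ has a real zero.
\item The solution $Q$ is \emph{global} if $\phi(t)$ is nonsingular for all $t$.
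\item A set of wave numbers is \emph{regular} if neither it nor any of its subsets admits a singular phase.
\item A \emph{cluster} is a maximal set of $k_j$ with the same velocity.
\end{itemize}

\begin{proposition}\label{an}
Suppose that C1 holds.
\begin{itemize}
\item[(a)] $\tau$ has no zeros in $\Sigma$. While $\phi(t)$ is nonsingular, $Q(t)$ is a Schwartz solution of (\ref{inls}) with mass $4\delta\sum p_j$. As $t$ approaches a singular time, $\|Q(t)\|_{L^\infty}\to\infty$.
\item[(b)] $Q$ is global for almost every $\phi$.
\item[(c)] Put $\zeta_j=e^{2i\delta k_j}$. The set $\{k_j\}$ is regular if and only if $d=0$ is the only $d\in\CC^N$ with
\begin{gather}
\Re\sum_j\frac{d_j}{k_j-i\xi}\ge0\quad\text{and}\quad\Im\sum_jd_j\frac{\zeta_j+\xi}{\zeta_j-\xi}\ge0\qquad\text{for all }\xi\in\R .\label{crit}
\end{gather}
\item[(d)] The set is regular if $\sum p_j\le a$, that is, if the mass is at most $2\pi$. It is also regular if all the gaps $|q_i-q_j|$ exceed a constant depending on $\delta$ and the $p_j$.
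\end{itemize}
\end{proposition}

Let $\mathcal M_k$ be the set of all $Q(\cdot\,;\phi)$ with the given wave numbers and nonsingular $\phi$. Our main result is the following.

\begin{proposition}\label{main}
Let $Q$ be an $N$--soliton that satisfies C1 and is nonsingular at $t=0$.
\begin{itemize}
\item[(a)] Suppose that $Q$ is global and every cluster is regular. Then there is a constant $C$, and for each $\varepsilon>0$ an $\eta>0$, with the following property. If $u(0)\in H^1$ and $\|u(0)-Q(0)\|<\eta$, then $u$ exists for all $t\in\R$ and
\begin{gather}
\sup_t\|u(t)\|_{H^1}\le C\big(1+\|u(0)\|_{H^1}\big),\qquad
\sup_t\inf_{R\in\mathcal M_k}\|u(t)-R\|\le\varepsilon .\label{stab}
\end{gather}
If $\|u(0)-Q(0)\|_{H^1}<\eta$, the second inequality holds in the $H^1$ norm.
\item[(b)] In every other case there are $N$--solitons $Q_n$ such that $Q_n(0)\to Q(0)$ in every $H^s$ and $\sup_t\|Q_n(t)\|_{L^\infty}\to\infty$. The supremum is over the interval of existence, and may be infinite.
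\end{itemize}
\end{proposition}

We call $Q$ \emph{stable} if the conclusion of (a) holds. The conclusion of (b) contradicts the first inequality in (\ref{stab}), so the criterion is necessary and sufficient. A single wave number is always regular. Hence an $N$--soliton with distinct velocities is stable exactly when it is global, which is the case for almost every $\phi$. Every $N$--soliton of mass at most $2\pi$ is stable. Two examples precede the proofs.

\begin{example}
For $N=1$, up to translation and a constant phase,
\[
Q=\frac{\sqrt{p\sin2\delta p}\;e^{-iqx-i(p^2-q^2)t}}{\cosh p(x-2qt-i\delta)} .
\]
This solution is stable for all $0<p<a$.
\end{example}

\begin{example}\label{ex2}
Let $N=2$, $q_1=q_2$ and $p_1>p_2$. By section 5, a solution of (\ref{crit}) must be given by the right hand expression in (\ref{d}) with $w_1=-w_2$, and every such $d$ satisfies the second inequality. This makes $d$ a nonnegative multiple of $(1/\sin2\delta p_1,\,-1/\sin2\delta p_2)$.

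The first inequality is equivalent to $d_1p_1+d_2p_2\ge0$ together with $d_1/p_1+d_2/p_2\ge0$. The former always holds, because $s/\sin s$ increases on $(0,\pi)$. Therefore the pair is regular if and only if
\begin{gather}
p_1\sin2\delta p_1>p_2\sin2\delta p_2 .\label{two}
\end{gather}

If (\ref{two}) holds, all these bound states are global and stable. If it fails, some phases are singular, almost all phases give a global solution, and none of the solutions is stable. Taking $p_2$ small and then $p_1$ close to $a$ shows that the constant $2\pi$ in Proposition \ref{an}(d) cannot be increased. It also shows that the hypotheses of \cite[Proposition 4.1]{T} do not by themselves exclude zeros of the denominator.
\end{example}

\section{Proof of Proposition \ref{an}}

The proof has three steps. We first exclude zeros inside the strip, then verify the equation, and finally analyse the real zeros.

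It is convenient to allow $\phi_j=0$ and $\phi_j=\infty$, which place the $j$th soliton at $-\infty$ and $+\infty$. Thus $\phi$ ranges over the compact space $\PP=(\CC\cup\{\infty\})^N$. Write $\phi_j=\alpha_j/\beta_j$, regard $\alpha$ and $\beta$ as diagonal matrices, and put
\begin{gather}
\tilde\Omega=\beta S\beta^*+\alpha\Gamma\alpha^*,\qquad\tilde\tau=\det\tilde\Omega,\\
W(z;\phi)=\beta^*\tilde\Omega(z)^{-1}\beta,\qquad F(x;\phi)=\beta^*\tilde\Omega(x)^{-1}e^{-Kx}\alpha\one .
\end{gather}
Wherever $\tilde\tau\ne0$, the functions $W$ and $F$ are independent of the choice of $(\alpha,\beta)$ and are continuous in all variables, including $k$. For finite $\phi$ we have $W=\Omega^{-1}$ and $Q=\one^TF$. A point of $\PP$ is called singular if $\tilde\tau$ has a real zero. As $\tilde\Omega(x+2i\delta)=\tilde\Omega(x)^*$, the upper edge of $\Sigma$ gives no further condition.

Two remarks will be needed repeatedly.

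\begin{remark}\label{r1}
For real $y$, $W(z+y;\phi)=W(z;e^{-Ky}\phi)$. The same holds for $F$ and for the zeros of $\tilde\tau$.
\end{remark}

\begin{remark}\label{r2}
Let $\phi_N\in\{0,\infty\}$. For $j<N$ put $\hat\phi_j=m_j\phi_j$, where
\[
m_j=\frac{k_j+\bar k_N}{k_j-k_N}\quad(\phi_N=0),\qquad
m_j=e^{-2i\delta p_N}\frac{\sin\delta(k_j-k_N)}{\sin\delta(k_j+\bar k_N)}\quad(\phi_N=\infty).
\]
These numbers are finite and nonzero by C1. In the two cases respectively,
\[
S_{ij}-\frac{S_{iN}S_{Nj}}{S_{NN}}=\frac{S_{ij}}{m_i\bar m_j},\qquad
\Gamma_{ij}-\frac{\Gamma_{iN}\Gamma_{Nj}}{\Gamma_{NN}}=m_i\Gamma_{ij}\bar m_j ,
\]
and in the second case also $e^{-k_ix}-\Gamma_{iN}\Gamma_{NN}^{-1}e^{-k_Nx}=m_ie^{-k_ix}$. Taking a Schur complement, we see that $\tilde\tau(\cdot\,;\phi)$ has the same zeros as the function $\tilde\tau(\cdot\,;\hat\phi)$ built from $k_1,\dots,k_{N-1}$. If $\phi_N=\infty$, then moreover $W(\cdot\,;\phi)=W(\cdot\,;\hat\phi)\oplus0$ and $F(\cdot\,;\phi)=F(\cdot\,;\hat\phi)\oplus0$.

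Consequently $\{k_j\}$ is regular if and only if no point of $\PP$ is singular. The \emph{corners} of $\PP$, where every $\phi_j$ is $0$ or $\infty$, are nonsingular, and $W$ is constant in $z$ there.
\end{remark}

\subsection*{Step 1: the open strip}
For $y\in\CC^N\setminus\{0\}$ put $v=\beta^*y$ and $w=\alpha^*y$, so that $(v,w)\neq0$. Euler's beta integral gives, for $z\in\Sigma$,
\begin{gather}
y^*\tilde\Omega(z)y=\int_0^\infty\Big|\sum_jv_je^{-\bar k_js}\Big|^2ds
+\frac1{2\delta}\int_{-\infty}^\infty\frac{\big|\sum_jw_je^{-\bar k_js}\big|^2}{1-e^{-2a(s-z)}}\,ds .
\end{gather}
This is positive if $w=0$ or $\Im z=\delta$. In all other cases its imaginary part is nonzero, since that of the kernel has a fixed sign. Hence $\tilde\tau\neq0$ in $\Sigma$ for every $\phi\in\PP$. We also see that $\Gamma(i\delta)>0$, and that $\tilde\Omega>0$ on the line $\Im z=\delta$.

\subsection*{Step 2: the equation}
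Put $\varphi=e^{-Kx}\phi(t)$. Directly from the definitions,
\begin{gather}
\Omega'=E-K\Omega-\Omega K^*,\qquad i\Omega_t=\Omega'K^*-K\Omega',\qquad\Omega^+-\Omega^-=i\varphi\varphi^* .
\end{gather}
Using $\Omega F=\varphi$ we deduce
\begin{gather}
W^--W^+=iFF^*,\qquad F'=K^*F-QW^+\one,\qquad \one^TW\one=(\log\tilde\tau)'+2\sum_jp_j .\label{ids}
\end{gather}
By continuity these identities hold on $\PP$ wherever $\tilde\tau\neq0$. The last one shows that $\phi$ is singular exactly when $W(\cdot\,;\phi)$ has a real pole.

By Remarks \ref{r1} and \ref{r2}, $W$ tends to its value at a corner as $\Re z\to\pm\infty$, uniformly in $\overline\Sigma$. For nonsingular $\phi\in\PP$, integration around the strip therefore gives
\begin{gather}
\int FF^*dx=2\delta\,\big[W(+\infty;\phi)-W(-\infty;\phi)\big].\label{mass}
\end{gather}

Now let $\phi\in(\CC\setminus\{0\})^N$ be nonsingular, an open condition on $(k,\phi)$. Then $W(-\infty)=0$ and $W(+\infty)=S^{-1}$, so $M(Q)=4\delta\sum p_j$. The function $F$ and its derivatives decay exponentially; at $-\infty$ this is seen by taking $\alpha=I$. Property \ref{p2} gives $W=\cC(FF^*)$. Hence $\cC|Q|^2=\one^TW\one$ and $A_QF=K^*F$. In other words, $F$ and $W(\cdot\,;\phi)$ are the objects of section 3 for $u=Q$, with $r=0$.

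Since $i\varphi_t=\varphi''$,
\[
\Omega(iF_t-F'')=(\Omega''-i\Omega_t)F+2\Omega'F'=2\Omega'(F'-K^*F)=-2Q\,\Omega'W\one .
\]
Thus $iF_t=F''+2QW'\one$. Summing the components gives (\ref{inls2}).

The last claim of (a) is a special case of the next statement.

\begin{property}\label{p5}
Let $(k^{(n)},\phi^{(n)})$ define nonsingular $N$--solitons $Q_n$ and converge to $(k,\psi)$, where $k$ satisfies C1 and $\psi\in\PP$ is singular. Then $\|Q_n\|_{L^\infty}\to\infty$.
\end{property}

\begin{proof}
By (\ref{ids}), $\cC|Q_n|^2$ converges in $\Sigma$ to a function with a pole at some real $x_0$. The masses are bounded. A bound on $\|Q_n\|_{L^\infty}$ along a subsequence would therefore give $|\cC|Q_n|^2(x_0+is)|\le C\log(1/s)$ for small $s$, which is incompatible with a pole.
\end{proof}

\subsection*{Step 3: the real zeros}
By Remark \ref{r1} it is enough to consider $x=0$. We have $2\Gamma(0)=Z+iE$, where $Z$ is the Hermitian matrix
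\[
Z_{ij}=\cot\delta(k_i+\bar k_j)=i\,\frac{\zeta_i+\bar\zeta_j}{\zeta_i-\bar\zeta_j}.
\]
Suppose that $\tilde\Omega(0)y=0$ with $y\ne0$, and let $v,w$ be as in Step 1. Take the imaginary part of $y^*\tilde\Omega(0)y$, and then multiply the $j$th equation by $\bar y_j$. This gives
\begin{gather}
\sum_jw_j=0,\qquad d_j:=\bar v_j(Sv)_j=-\tfrac12\bar w_j(Zw)_j\quad(j=1,\dots,N).\label{d}
\end{gather}
Here $v\neq0$. Otherwise $w$ would lie in the kernel of a principal submatrix of $\Gamma(0)=e^{i\delta K}\Gamma(i\delta)e^{i\delta K^*}$, and all such submatrices are invertible. Hence $\sum d_j=v^*Sv>0$.

\medskip\noindent\emph{Proof of (c).}
For real $\xi$ put $c_j=i(\zeta_j+\xi)/(\zeta_j-\xi)$. Then $Z_{ij}(c_i+\bar c_j)=c_i\bar c_j-1$. Using this, and the analogous identity for $S$, we find for arbitrary $v$ and $w$
\begin{align}
2\Re\sum_j\frac{\bar v_j(Sv)_j}{k_j-i\xi}&=\Big|\sum_j\frac{v_j}{\bar k_j+i\xi}\Big|^2,\label{sq1}\\
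2\Re\sum_j\bar w_j(Zw)_j\,c_j&=\Big|\sum_jw_j\bar c_j\Big|^2-\Big|\sum_jw_j\Big|^2 .\label{sq2}
\end{align}
So a singular point yields a nonzero solution of (\ref{crit}).

Conversely, let $d\ne0$ solve (\ref{crit}). Letting $\xi\to\pm\infty$ shows that $\Im\sum d_j=0$. Twice the first expression in (\ref{crit}) and four times the second therefore have the forms
\[
\frac{R_1(\xi)}{\prod|k_j-i\xi|^2},\qquad\frac{R_2(\xi)}{\prod|\zeta_j-\xi|^2},
\]
where $R_1,R_2$ are nonnegative polynomials of degree at most $2N-2$ and $R_2(0)=0$. Each is the squared modulus of a complex polynomial $P_1$ or $P_2$ of degree at most $N-1$. Partial fractions give
\[
\frac{P_1}{\prod(\bar k_j+i\xi)}=\sum_j\frac{v_j}{\bar k_j+i\xi},\qquad
\frac{P_2}{\prod(\bar\zeta_j-\xi)}=\sum_jw_j\bar c_j+\text{const}.
\]
The second function vanishes at $0$ and at $\infty$, so both the constant and $\sum w_j$ are zero. Comparing residues in (\ref{sq1}) and (\ref{sq2}), we recover (\ref{d}).

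If $(v_j,w_j)\neq0$, take $(\beta_j,\alpha_j)=(\bar v_j,\bar w_j)$ and $y_j=1$. Otherwise take $y_j=0$ and any nonzero solution of $\beta_j(Sv)_j+\frac12\alpha_j(Zw)_j=0$. Then $y\neq0$ and $\tilde\Omega(0)y=0$. This proves (c).

\medskip\noindent\emph{Proof of (b).}
Let $\phi\in(\CC\setminus\{0\})^N$ and $\tau(0;\phi)=0$. The vectors $v$ and $w=\Phi^*v$ have the same support $I$, say with $n$ elements, and $w$ ranges over a space of real dimension $2n-2$. Given $w$, equations (\ref{d}) and (\ref{sq1}) determine $v$ up to a phase factor and finitely many choices. So the pairs $(v,w)$ form a semialgebraic set of dimension at most $2n-1$.

The ratios $\phi_j=\bar w_j/\bar v_j$, $j\in I$, do not change when $(v,w)$ is multiplied by a complex number. Thus $\phi$ lies in a semialgebraic set of dimension at most $2N-3$. The union of its images under the maps $e^{Kx+iK^2t}$, $(x,t)\in\R^2$, has measure zero in $\CC^N$.

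\medskip\noindent\emph{Proof of (d).}
Let $Z_0$ be the compression of $Z$ to the hyperplane $\sum w_j=0$. Then
\[
\det Z+iN\det Z_0=\det(Z+iE)=e^{2i\delta\sum p_j}\det\big(2\Gamma(i\delta)\big).
\]
So $\det Z_0$ has the sign of $\sin(2\delta\sum p_j)$. Suppose that $\sum p_j\le a$, and replace $\delta$ by $s\delta$. For $0<s<1$ the determinant of $Z_0$ does not vanish, and $s\delta Z\to S>0$ as $s\to0$. Hence $Z_0\ge0$ at $s=1$. Then (\ref{d}) would give $\sum d_j\le0$, so there is no singular point.

Finally, order the $q_j$ increasingly and let their gaps tend to infinity. Normalize $|\alpha_j|^2+|\beta_j|^2=1$. Then $\tilde\Omega(0)$ converges, uniformly in $(\alpha,\beta)$, to a triangular matrix. Its diagonal entries
\[
\frac{|\beta_j|^2}{2p_j}+\frac{|\alpha_j|^2}2(\cot2\delta p_j+i)
\]
are bounded away from zero. This completes the proof of Proposition \ref{an}.\qed

\section{Proof of Proposition \ref{main}}

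There are four steps. The first two show that a function of almost minimal mass is close to an $N$--soliton, first locally and then on the whole line. The third step applies this along the flow, and the fourth proves instability.

Call a sequence $u_n\in H^1$ \emph{minimizing} if $A_{u_n}$ has eigenvalues $\bar k_j^{(n)}\to\bar k_j$ and $M(u_n)\to4\delta\sum p_j$. Let $f_n,r_n,g_n,W_n$ be the corresponding objects of section 3. By (\ref{norm}), $f_n$ is bounded in $L^2$ and $\|r_n\|\to0$. Translates $u_n(\cdot+y_n)$ are again minimizing.

\subsection*{Step 1: local limits}
We begin with a theorem whose proof is given in the Appendix.

\begin{theorem}\label{loc}
Every minimizing sequence has a subsequence along which $W_n\to W(\cdot\,;\psi)$ locally uniformly in $\Sigma$, for some $\psi\in\PP$. If $\psi$ is nonsingular, it can be chosen so that also $f_n\to F(\cdot\,;\psi)$ in $L^2_{\rm loc}$.
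\end{theorem}

A point $\psi$ that arises in this way from some sequence of translates will be called a \emph{local limit} of $(u_n)$.

To locate the solitons, consider $W_{jj}(i\delta;\psi)$, which is continuous on $\PP$. It vanishes if $\psi_j=\infty$. It is at least $2p_j$ if $\psi_j=0$, because $(\Omega^{-1})_{jj}\ge1/\Omega_{jj}$ for a positive matrix. Put
\[
X_j(\psi)=p_j^{-1}\log|\psi_j|\in[-\infty,\infty].
\]
By compactness and Remark \ref{r1}, there is a constant $L$ such that for all $\psi\in\PP$
\begin{gather}
W_{jj}(x+i\delta;\psi)<p_j\ \text{ if }x\le X_j(\psi)-L,\qquad
W_{jj}(x+i\delta;\psi)>p_j\ \text{ if }x\ge X_j(\psi)+L .\label{L}
\end{gather}
On the other hand,
\begin{gather}
W_n(x+i\delta)=\frac1{2\delta}\int\frac{f_nf_n^*(y)}{1+e^{2a(y-x)}}\,dy .\label{mid}
\end{gather}
By (\ref{norm}), its $j$th diagonal entry increases strictly from $0$ to a limit that is at least $2p_j^{(n)}$. For large $n$, let $x_{j,n}$ be the point where this entry equals $p_j$. If $W_n(\cdot+y_n)\to W(\cdot\,;\psi)$, then (\ref{L}) gives
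\begin{gather}
X_j(\psi)-L\le\liminf(x_{j,n}-y_n)\le\limsup(x_{j,n}-y_n)\le X_j(\psi)+L .\label{cen}
\end{gather}

\begin{corollary}
If $u\in H^1$ and $A_u$ has the eigenvalues $\bar k_1,\dots,\bar k_N$, then $M(u)\ge4\delta\sum p_j$. Equality holds if and only if $u\in\mathcal M_k$.
\end{corollary}

\begin{proof}
In view of (\ref{norm}) and section 5, only the case of equality remains. Apply Theorem \ref{loc} to the constant sequence. The limit $\psi$ is nonsingular because $W$ is bounded, and every $X_j(\psi)$ is finite by (\ref{cen}). Hence $u=\one^TF(\cdot\,;\psi)\in\mathcal M_k$.
\end{proof}

\subsection*{Step 2: gluing}

\begin{theorem}\label{glob}
Suppose that all local limits of a minimizing sequence are nonsingular. Then along a subsequence there are $R_n=Q(\cdot\,;\phi^{(n)})\in\mathcal M_k$, bounded in $H^1$, such that $\|f_n-F(\cdot\,;\phi^{(n)})\|\to0$. In particular $\|u_n-R_n\|\to0$.
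\end{theorem}

\begin{proof}
Pass to a subsequence on which each $x_{i,n}-x_{j,n}$ converges in $[-\infty,\infty]$. Divide the indices into groups $G$ within which these differences stay bounded. For each group let $y_n^G$ be one of its points $x_{j,n}$, and let $\psi^G$ be the limit given by Theorem \ref{loc} for $u_n(\cdot+y_n^G)$. By (\ref{cen}), $\psi_j^G$ is finite and nonzero for $j\in G$. It equals $0$ for the groups to the left of $G$ and $\infty$ for those to the right.

Define $\phi_j^{(n)}=e^{k_jy_n^G}\psi_j^G$ for $j\in G$. Then $e^{-Ky_n^G}\phi^{(n)}\to\psi^G$ for every $G$. More generally, for any real $y_n$, each limit point of $e^{-Ky_n}\phi^{(n)}$ is a corner or a translate of some $\psi^G$, and so is nonsingular. By compactness, for large $n$ the phase $\phi^{(n)}$ is nonsingular and $W(x;\phi^{(n)})$ is bounded uniformly in $x$ and $n$. By (\ref{ids}), $F(\cdot\,;\phi^{(n)})$ is then bounded in $H^1$.

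After translation by $y_n^G$, both $f_n$ and $F(\cdot\,;\phi^{(n)})$ converge to $F(\cdot\,;\psi^G)$ in $L^2_{\rm loc}$. The corner at $+\infty$ for one group is the corner at $-\infty$ for the next. So (\ref{mass}) telescopes to
\[
\sum_G\|F(\cdot\,;\psi^G)\|^2=2\delta\tr S^{-1}=\|F(\cdot\,;\phi^{(n)})\|^2=\lim\|f_n\|^2 .
\]
No mass is left over. Both functions therefore differ from $\sum_GF(\cdot-y_n^G;\psi^G)$ by $o(1)$ in $L^2$.
\end{proof}

\subsection*{Step 3: stability}
Assume the hypothesis of (a), and let $\phi$ be the phase of $Q$. Take smooth solutions $u_n$ with $u_n(0)\to Q(0)$ in $L^2$, and any times $t_n\ge0$ in their intervals of existence. Negative times are treated in the same way.

By Property \ref{p3}, the eigenvalues $\bar k_j$ of $A_{Q(0)}$ are simple. Hence $u_n(0)$ is minimizing, and $f_n(0)\to F(\cdot\,;\phi)$ in $L^2$. By Property \ref{p4}, $u_n(s_n)$ is minimizing for every choice of times $s_n$.

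We first follow the local limits in time. On the line $\Im z=\delta$, the matrices $W_n$ and $W_n'$ are uniformly bounded. By (\ref{Wg}), the difference $g_n-W_n\one$ and its derivative are $O(\|r_n\|)$ there. Substituting (\ref{ricx}) in (\ref{rict}) gives
\[
\partial_tW_n=\mathcal P(W_n)+o(1)
\]
uniformly in $x$ and $t$, where $\mathcal P$ is a polynomial map determined by $K$. The function $W(z;e^{-iK^2t}\psi)$ solves this equation without error term when $\psi$ defines a global $N$--soliton. Such $\psi$ are dense by Proposition \ref{an}(b), so the same is true for all $\psi\in\PP$. If $\tilde s_n-s_n$ has a finite limit $s$, Gronwall's lemma and Vitali's theorem now give
\begin{gather}
W_n(\cdot+y_n,s_n)\to W(\cdot\,;\psi)\quad\Longrightarrow\quad W_n(\cdot+y_n,\tilde s_n)\to W(\cdot\,;e^{-iK^2s}\psi).\label{flow}
\end{gather}

We claim that every local limit $\psi$ of $u_n(t_n)$ is nonsingular. We may assume that $t_n\to t_*\le\infty$.

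If $t_*<\infty$, apply (\ref{flow}) with $s_n=0$. It shows that $\psi$ has the same $W$ as a corner or a translate of $\phi(t_*)$. These points are nonsingular because $Q$ is global.

Let $t_*=\infty$. Note that $X_j(e^{-iK^2s}\psi)=X_j(\psi)+2q_js$. For each $\ell>0$ we have
\begin{gather}
\limsup_{n\to\infty}\ \sup_{0\le s\le\tilde s\le\min(s+\ell,\,t_n)}\big|x_{j,n}(\tilde s)-x_{j,n}(s)-2q_j(\tilde s-s)\big|\le2L .\label{drift}
\end{gather}
Indeed, given times $s_n,\tilde s_n$, take $y_n=x_{j,n}(s_n)$, extract a limit by Theorem \ref{loc}, and apply (\ref{cen}) to both sides of (\ref{flow}). The points $x_{j,n}(0)$ are bounded. Adding (\ref{drift}) over steps of length $\ell$ gives
\[
\limsup_{n\to\infty}|x_{j,n}(t_n)/t_n-2q_j|\le2L/\ell .
\]
As $\ell$ is arbitrary, solitons of different velocities move infinitely far apart. By (\ref{cen}), the indices with $\psi_j\notin\{0,\infty\}$ all belong to one cluster. That cluster is regular, so $\psi$ is nonsingular by Remark \ref{r2}. The claim is proved.

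Theorem \ref{glob} now gives, along a subsequence, $R_n\in\mathcal M_k$ bounded in $H^1$ such that $e_n=u_n(t_n)-R_n$ tends to $0$ in $L^2$. By Property \ref{p1} and the Gagliardo--Nirenberg inequality,
\begin{gather}
\|u\,\cC^+|u|^2\|\le C\big(\|u\|^3+\|u\|_{L^6}^3\big),\qquad\|e\|_{L^6}^3\le C\|e\|^2\|e'\| .\label{gn}
\end{gather}
Use $u'=A_uu-u\,\cC^+|u|^2$ and the conservation of $\|A_uu\|$. With $u_n(t_n)=R_n+e_n$ this yields
\[
\|u_n'(t_n)\|\le C\big(1+\|u_n(0)\|_{H^1}\big)+o(1)\,\|u_n'(t_n)\| .
\]
So $\|u_n(t_n)\|_{H^1}/(1+\|u_n(0)\|_{H^1})$ is bounded along the subsequence.

Suppose in addition that $u_n(0)\to Q(0)$ in $H^1$, and write $K_n=\mathrm{diag}(k_j^{(n)})$. At $t=0$ the function $Ar_n=Au_n-\one^TK_n^*f_n$ tends to $0$ in $L^2$, and its norm is conserved. At $t=t_n$,
\[
e_n'=Ar_n+\one^T\big(K_n^*f_n-K^*F(\cdot\,;\phi^{(n)})\big)-\big(u_n\,\cC^+|u_n|^2-R_n\,\cC^+|R_n|^2\big).
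\]
Since $e_n$ is bounded in $H^1$, it tends to $0$ in $L^2\cap L^6$. All three terms therefore tend to $0$, and $e_n\to0$ in $H^1$.

The sequences $u_n$ and $t_n$ were arbitrary. Arguing by contradiction, we obtain all the estimates of (a) for smooth solutions on their intervals of existence. The $H^1$ bound makes these solutions global. Continuous dependence extends the conclusions to data in $H^1$.

\subsection*{Step 4: instability}
If $Q$ is not global, take $Q_n=Q$ and use Proposition \ref{an}(a). Otherwise some cluster $I=\{j:q_j=q\}$ is not regular. By Remark \ref{r2} there is a singular $\psi\in\PP$ with $\psi_j=\infty$ for $q_j>q$ and $\psi_j=0$ for $q_j<q$. We steer a nearby $N$--soliton to this point.

Put $\omega(\kappa)=2q\kappa+i\kappa^2$. At time $n$, after translation by $2qn$, the $j$th phase of $Q$ is $\phi_je^{-n\omega(k_j)}$. Since $\Re\omega(k_j)=2p_j(q-q_j)$, it tends to $\psi_j$ for $j\notin I$. For these indices put $k_j^{(n)}=k_j$.

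For $j\in I$, choose finite nonzero numbers $\psi_j^{(n)}\to\psi_j$ with $\log|\psi_j^{(n)}|=O(\sqrt n)$. Here $\Re\omega(k_j)=0$ and $\omega'(k_j)=2ip_j\neq0$. By the inverse function theorem, the equation
\[
\phi_j\,e^{-n\omega(k_j^{(n)})}=\psi_j^{(n)}
\]
has a solution $k_j^{(n)}=k_j+O(n^{-1/2})$.

Let $Q_n$ be the $N$--soliton with wave numbers $k^{(n)}$ and initial phase $\phi$. Then $Q_n(0)\to Q(0)$ in every $H^s$. If $Q_n$ meets a singular time in $[0,n]$, its supremum is infinite. Along the remaining $n$, Property \ref{p5} applied to $Q_n(\cdot+2qn,n)$ gives $\|Q_n(n)\|_{L^\infty}\to\infty$. This proves (b).\qed

\section{Concluding remarks}

The analyticity condition and the stability of the bright $N$--solitons have been reduced to finite dimensional questions. Stability requires only that the solution be global and that the inequalities (\ref{crit}) have no nonzero solution on any cluster. For fixed wave numbers and small $\delta$, the condition $\sum p_j\le\pi/(2\delta)$ always holds. This agrees with the absence of unstable multi-solitons for the NLS equation.

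Some questions are not answered here. Repeated wave numbers are excluded by C1, and the compactness argument gives no explicit relation between $\eta$ and $\varepsilon$. The instability in Proposition \ref{main}(b) is a loss of uniform bounds. We have not decided whether, in that case, nearby solutions also move away from $\mathcal M_k$ in $L^2$.

\appendix
\section{Proof of Theorem \ref{loc}}

\emph{The limit inside the strip.}
By Property \ref{p1} and Montel's theorem, a subsequence of $W_n$ converges locally uniformly in $\Sigma$ to some $W=W^\sharp$. By (\ref{Wg}), $g_n\to W\one$. Hence (\ref{ricx}) becomes
\begin{gather}
W'=K^*W+WK-WEW .\label{lim}
\end{gather}

By (\ref{mid}), $W(x+i\delta)$ is nonnegative and nondecreasing in $x$. On this line (\ref{lim}) reads $W'=YW+WY^*$ with $Y=K^*-\frac12WE$, so the rank of $W$ is constant. By monotonicity, its kernel is constant too. For $v$ in the kernel, $0=W'v=WKv$. The kernel is thus invariant under $K$, and is spanned by coordinate vectors because the $k_j$ are distinct.

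For the corresponding indices $j$, the $j$th row and column of $W$ vanish, and $f_{n,j}\to0$ in $L^2_{\rm loc}$ by (\ref{mid}). We set $\psi_j=\infty$ for these indices. By Remark \ref{r2} we may discard them, and assume that $W$ is invertible on the middle line. Then $\Omega=W^{-1}$ satisfies $\Omega'=E-K\Omega-\Omega K^*$, so that
\begin{gather}
\Omega(z)=S+e^{-Kz}\,\Omega_0\,e^{-K^*z}\label{Om}
\end{gather}
for a constant matrix $\Omega_0$. In particular, $W$ extends meromorphically to the whole plane.

\medskip\noindent\emph{Compactness away from the poles.}
Let $J$ be an open real interval containing no pole of $W$. Take $J=\R$ if there are no real poles. Fix $x_0\in J$. For small $s>0$, the imaginary part of the kernel of $\cC$ at $z=x_0+is$ has a fixed sign, and its size is at least $c/s$ for $|y-x_0|<s$. Therefore
\[
\limsup_{n\to\infty}\int_{|y-x_0|<s}|f_n|^2\,dy\le Cs\,|\tr W(x_0+is)|\longrightarrow0\qquad(s\to0).
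\]
As $u_n=\one^Tf_n+r_n$, the point $x_0$ has a neighbourhood $U$, of length at most $1$, on which $\limsup\|u_n\|_{L^2(U)}$ is as small as we wish.

For $\chi\in C_c^\infty(U)$, the eigenvalue equation gives
\[
(\chi f_n)'=\chi'f_n+K_n^*\chi f_n-u_n\,\cC^+(\bar u_n\chi f_n)-u_n\,[\chi,\cC^+](\bar u_nf_n).
\]
The commutator has a bounded kernel. Integrating over $U$ and using Property \ref{p1}, we obtain
\[
\|\chi f_n\|_{L^\infty}\le\|(\chi f_n)'\|_{L^1}\le C_\chi+C\|u_n\|^2_{L^2(U)}\|\chi f_n\|_{L^\infty}.
\]
The last term can be absorbed. Hence $f_n$ is bounded in $W^{1,1}_{\rm loc}(J)$, and so also in $L^\infty_{\rm loc}(J)$. Along a further subsequence, $f_n\to f$ in $L^2_{\rm loc}(J)$. It follows that $u_n\to u=\one^Tf$, $\bar u_nf_n\to\bar uf$ and $f_nf_n^*\to ff^*$ in the same space.

We also have $g_n^+\to W^+\one$ and $W_n^\pm\to W^\pm$ in $L^2_{\rm loc}(J)$. To see this, split each density into its parts inside and outside a compact interval $J'\subset J$. The first part contributes boundary values that converge in $L^2_{\rm loc}$, by Property \ref{p1}. The second contributes functions that are analytic and uniformly bounded near each interior point of $J'$. These converge there by Vitali's theorem.

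\medskip\noindent\emph{Identification of the limit.}
On $J$ we now have
\[
f'=K^*f-uW^+\one,\qquad W^--W^+=iff^* .
\]
The first equation and the equation for $\Omega$ give $(\Omega f)'=-K\Omega f$. So $\Omega f=e^{-Kx}\psi$ for a constant vector $\psi$. Since $\Omega^-=(\Omega^+)^*$, the second equation gives $\Omega^+-\Omega^-=i(\Omega f)(\Omega f)^*$. By (\ref{Om}), this means
\[
\big(1-e^{-2i\delta(k_i+\bar k_j)}\big)(\Omega_0)_{ij}=i\psi_i\bar\psi_j .
\]
The factor on the left is nonzero by C1, and so $(\Omega_0)_{ij}=\psi_i\Gamma_{ij}(0)\bar\psi_j$. Thus $W=W(\cdot\,;\psi)$, and $f=F(\cdot\,;\psi)$ on $J$. If $\psi$ is nonsingular, then $W$ has no real pole and $J=\R$.\qed

\end{document}
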